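\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\title[Cores of linear density]{Cores of linear density for $(\Delta+t)$-edge-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\st}{\colon\,}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\Fan}{Fan}

\begin{document}

\begin{abstract}
  McDonald and Puleo proved that a multigraph is
  $(\Delta+t)$-edge-colourable if its \emph{$t$-core}, the subgraph
  induced by the vertices $v$ with $d(v)+\mu(v)>\Delta+t$, is
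  sufficiently close to a forest. We show that after a slight
  enlargement of the core, its shape no longer matters and its degrees
  may be linear in $\Delta$. For $0<\eps\leq 1$, if the vertices with
  $d(v)+(1+\eps)\mu(v)>\Delta+t$ induce a subgraph of maximum average
  degree at most $\eps(\Delta+t)/125$, then $\chi'\leq\Delta+t$. In
  particular, a simple graph is $\Delta$-edge-colourable whenever its
  vertices of degree at least $\Delta-1$ induce a subgraph of maximum
  average degree at most $\Delta/125$. The enlargement is necessary, the
  density bound is best possible up to the constant $125$, and the
  theorem applies to multigraphs whose fan number exceeds $\Delta$ by an
  arbitrary amount. The main tool is a new adjacency theorem for critical
  multigraphs. It also shows that at least $1/210$ of the vertices of
  every $\Delta$-critical simple graph have degree at least $\Delta-1$.
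\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

All graphs below are finite and loopless. Multiple edges are allowed
unless the graph is called \emph{simple}, and degrees always count edges
with multiplicity.

We write $\chi'(G)$ for the chromatic index of $G$ and $\Delta=\Delta(G)$
for its maximum degree. The number of edges joining $u$ and $v$ is
$\mu(u,v)$. We put $\mu(v)=\max_u\mu(u,v)$ and $\mu(G)=\max_v\mu(v)$, and
$d(v,X)$ is the number of edges from $v$ to a vertex set $X$. The
\emph{maximum average degree} $\mad(H)$ is the largest average degree of a
nonempty subgraph of $H$, or $0$ if $H$ has no vertices.

It has long been known that the chromatic index can be bounded by looking
only at the vertices of large degree. The \emph{core} of a simple graph is
the subgraph induced by its vertices of degree $\Delta$.

\begin{theorem}[Fournier~\cite{fournier}]\label{thm:fournier}
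  A simple graph whose core is a forest has chromatic index $\Delta$.
\end{theorem}

Hoffman and Rodger~\cite{hoffman-rodger} extended this to cores admitting
a certain vertex ordering. For multigraphs, the starting point is Ore's
local form of Vizing's Theorem.

\begin{theorem}[Ore~\cite{ore}]\label{thm:ore}
  If $d(v)+\mu(v)\leq k$ for every vertex $v$ of $G$, then
  $\chi'(G)\leq k$.
\end{theorem}

McDonald and Puleo~\cite{MP} combined these results. They defined the
\emph{$t$-core} of $G$ as the subgraph induced by the vertices with
$d(v)+\mu(v)>\Delta+t$, and proved the following, along with a
vertex-ordering version.

\begin{theorem}[McDonald--Puleo~\cite{MP}]\label{thm:MP}
  Let $t\geq 0$. Suppose that no multiplicity in the $t$-core of $G$
  exceeds $t+1$, and that the pairs of multiplicity $t+1$ in the $t$-core
  form a forest. Then $\chi'(G)\leq\Delta+t$.
\end{theorem}

All of these theorems come from Vizing's fans. The limit of that method is
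measured by the \emph{fan number} $\Fan(G)\geq\chi'(G)$ of Scheide and
Stiebitz~\cite{SS}, and McDonald and Puleo determined exactly which
$t$-cores force $\Fan(G)\leq\Delta+t$. For $t\geq1$ we now have the
Goldberg--Seymour Theorem of Chen, Jing and Zang~\cite{CJZ}, which reduces
$(\Delta+t)$-edge-colourability to counting edges in odd vertex sets. Thus
the difficult case is $t=0$.

In that case even one cycle in the core can be an obstruction. For even
$\Delta\geq4$, delete a matching of size $\Delta/2-1$ from $K_{\Delta+1}$.
The core of the resulting graph is a triangle, but the graph is
\emph{overfull}: it has odd order $n$ and more than $\Delta(n-1)/2$ edges,
so $\chi'>\Delta$. Hilton and Zhao~\cite{HZ} conjectured that, for
$\Delta\geq 4$, being overfull is the only obstruction for a connected
simple graph whose core has maximum degree two. Cao, Chen, Jing and
Shan~\cite{CCJS} proved this. Other strong results place conditions on the
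whole graph rather than on its core. For large simple graphs, Chen, Folz
and Shan~\cite{CFS} showed that overfull subgraphs are the only obstruction
once $\Delta$ is at least about a quarter of the order. A theorem of Cao
and Chen~\cite{CC} gives $\chi'(G)=\Delta$ for simple graphs with
$\mad(G)\leq(1-\eta)\Delta$, when $\eta>0$ is fixed and $\Delta$ is large.

We show that a small change in the definition of the core removes the need
for any structural hypothesis on it. For $0<\eps\leq1$, the
\emph{$(t,\eps)$-core} of $G$ is the subgraph induced by the vertices $v$
with
\[ d(v)+(1+\eps)\mu(v)>\Delta+t. \]

\begin{theorem}\label{thm:main}
  Let $G$ be a graph, let $t\geq0$ be an integer, and let $0<\eps\leq1$.
  If the $(t,\eps)$-core $H$ of $G$ satisfies
  \[ \mad(H)\leq\frac{\eps(\Delta+t)}{125}, \]
  then $\chi'(G)\leq\Delta+t$.
\end{theorem}

There is no restriction on the order of $G$ or on the maximum degree of
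$H$, and there are no overfull exceptions. If $\eps=1/\mu(G)$, then the
$(t,\eps)$-core lies inside the $(t-1)$-core, whose definition makes sense
for $t=0$ as well. This gives a statement in the language of~\cite{MP}.

\begin{corollary}\label{cor:tcore}
  Let $G$ be a graph with at least one edge, and let $t\geq0$. If the
  $(t-1)$-core of $G$ has maximum average degree at most
  $(\Delta+t)/(125\mu(G))$, then $\chi'(G)\leq\Delta+t$. In particular, a
  simple graph has chromatic index $\Delta$ if its vertices of degree at
  least $\Delta-1$ induce a subgraph of maximum average degree at most
  $\Delta/125$.
\end{corollary}

For example, a simple graph with $\Delta\geq750$ is
$\Delta$-edge-colourable if its vertices of degree at least $\Delta-1$
induce a planar graph. The overfull graph described above shows that
$\Delta-1$ cannot be replaced by $\Delta$ here, and hence that
Theorem~\ref{thm:main} has no analogue for $\eps=0$. Our next result says
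that the density bound has the right order in both $\eps$ and $\Delta$, and
that Theorem~\ref{thm:main} is not a bound on the fan number.

\begin{theorem}\label{thm:sharp}
  \leavevmode
  \begin{enumerate}[(i)]
  \item Let $\eps=1/p$, where $p$ is a positive integer. There are graphs
    $G$ with $\Delta$ arbitrarily large and $\chi'(G)>\Delta$ whose
    $(0,\eps)$-core $H$ has $\mad(H)\leq\eps\Delta$.
  \item For every positive integer $m$, some graph $G$ satisfies the
    hypothesis of Theorem~\ref{thm:main} with $t=0$ and $\eps=1$, and has
    $\Fan(G)\geq\Delta+m/2$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from two stronger statements about critical
graphs. Call $G$ \emph{$k$-critical} if $\Delta(G)\leq k<\chi'(G)$ and
every proper subgraph of $G$ is $k$-edge-colourable. Given $k$ and $\eps$,
put
\[ K(G)=\{v\in V(G)\st d(v)+(1+\eps)\mu(v)>k\}. \]

\begin{theorem}\label{thm:critical}
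  Let $G$ be $k$-critical and let $0<\eps\leq1$. Then $K(G)$ is nonempty
  and induces a subgraph of average degree greater than $\eps k/125$.
\end{theorem}

The second statement is local. Vizing's Adjacency Lemma provides a few
vertices of large degree next to any vertex of a critical graph. We show
that if a vertex has only a few such neighbours, then there is a very dense
piece of $K(G)$ close by.

\begin{theorem}\label{thm:adjacency}
  Let $G$ be $k$-critical, let $0<\eps\leq1$, and let $K=K(G)$. Let
  $x\in V(G)$, and let $F$ be a nonempty set of neighbours of $x$ with
  $F\cap K=\emptyset$. Put $b=d(x)-d(x,F)$ and $r=50b/\eps$. Then some
  $w\in F$ has at least $k-r$ edges to the set
  \[ \{y\in K\st d(y,K)\geq k-r\}. \]
\end{theorem}

Vizing~\cite{vizing68} conjectured that a $\Delta$-critical simple graph of
order $n$ has average degree at least $\Delta-1+3/n$. This would force more
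than half of its vertices to have degree at least $\Delta-1$.
Theorem~\ref{thm:adjacency} gives that consequence up to a constant factor,
for every $\Delta$.

\begin{corollary}\label{cor:many}
  A $\Delta$-critical simple graph of order $n$ has at least $n/210$
  vertices of degree at least $\Delta-1$.
\end{corollary}

Section~\ref{sec:adjacency} contains the proof of
Theorem~\ref{thm:adjacency}. In Section~\ref{sec:critical} a counting
argument turns it into Theorem~\ref{thm:critical}, and we deduce
Theorem~\ref{thm:main} and Corollary~\ref{cor:many}. The examples for
Theorem~\ref{thm:sharp} are in Section~\ref{sec:sharp}.

\begin{remark}
  We have not optimized the constants. We also do not settle the natural
  question for $\eps=0$, namely whether overfull subgraphs are the only
  obstruction when the $0$-core has maximum average degree at most
  $c\Delta$ for a small constant $c>0$. Our proof needs each vertex outside
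  the core to miss more colours than Ore's Theorem requires.
\end{remark}

\section{Proof of Theorem \ref{thm:adjacency}}\label{sec:adjacency}

We will uncolour all edges between $x$ and $F$, and try to improve the sets
of colours missing on $F$ until these edges can be restored. Working with
an entire uncoloured star goes back to Ehrenfeucht, Faber and
Kierstead~\cite{EFK}; see also Rabern~\cite{rabern}. The new point is that,
in an optimal colouring, few vertices of $F$ are short of useful colours.
Most colours are missing at none of these vertices, and on those colours we
can recolour almost freely.

A colour is \emph{missing} at $v$ if it appears on no edge at $v$. If $v$
misses exactly one of the colours $\alpha,\beta$, then the edges with these
two colours form a maximal path with one end at $v$, the
\emph{$(\alpha,\beta)$-path from $v$}. \emph{Swapping} the two colours on
this path keeps the colouring proper and changes the missing colours only
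at its two ends. We use one classical result.

\begin{theorem}[Vizing's Fan Inequality~\cite{vizing64}, see also~\cite{SSTF}]\label{thm:fan}
  Let $J$ be a graph, let $\ell\geq\Delta(J)$, and let $e$ be an edge of
  $J$ incident with $x$. If $J-e$ is $\ell$-edge-colourable but $J$ is not,
  then some set $Z\subset N_J(x)$ satisfies
  \[ \sum_{z\in Z}\bigl(d_J(z)+\mu_J(x,z)-\ell\bigr)\geq2. \]
\end{theorem}

Fix $G,k,\eps,K,x,F,b,r$ as in Theorem~\ref{thm:adjacency}, and put
$q=b/\eps$, so that $b\leq q$ and $r=50q$. If $r\geq k$ there is nothing to
prove, so assume that $50q<k$. Unless a subscript says otherwise, degrees
and multiplicities are taken in $G$. Writing $s(v)=k-d(v)$, we have
\begin{equation}\label{eq:slack}
  s(v)\geq(1+\eps)\mu(v)\qquad\text{for all }v\notin K.
\end{equation}

Let $G_0$ be obtained from $G$ by deleting all edges between $x$ and $F$.
Since $G$ is critical, $G_0$ has a $k$-edge-colouring. Let $B$ be the set
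of the $b$ colours that it uses at $x$, and let $A$ be the set of the other
$k-b$ colours. Call a $k$-edge-colouring of $G_0$ \emph{admissible} if the
set of colours it uses at $x$ is $B$.

For $u\in F$, put $j(u)=\mu(x,u)$. Then $u$ misses exactly $s(u)+j(u)$
colours in any $k$-edge-colouring of $G_0$, and
\begin{equation}\label{eq:sumj}
  \sum_{u\in F}j(u)=d(x)-b\leq\sizeof{A}.
\end{equation}
Given an admissible colouring, let $a(u)$ be the number of colours of $A$
missing at $u$. The \emph{shortfall} of $u$ is
\[ \sigma(u)=\max\{0,\,2j(u)-a(u)\}, \]
and $u$ is \emph{tight} if $a(u)\leq2j(u)$. Choose an admissible colouring
$\phi$ that minimizes $\sum_{u\in F}\sigma(u)$ and, subject to this,
minimizes the number of tight vertices. Let $T$ be its set of tight
vertices.

\begin{lemma}\label{lem:short}
  Some vertex of $F$ has positive shortfall under $\phi$. In particular,
  $b\geq1$.
\end{lemma}

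\begin{proof}
  Suppose that $a(u)\geq2j(u)$ for every $u\in F$. Let $J$ consist of the
  edges of $G_0$ with colours in $A$, together with the edges between $x$
  and $F$. The neighbours of $x$ in $J$ are the vertices $u\in F$, and each
  of them satisfies
  \[ d_J(u)+\mu_J(x,u)=\sizeof{A}-a(u)+2j(u)\leq\sizeof{A}. \]
  Together with \eqref{eq:sumj}, this gives $\Delta(J)\leq\sizeof{A}$. Add
  the edges between $x$ and $F$ one at a time. By Theorem~\ref{thm:fan},
  the graph remains $\sizeof{A}$-edge-colourable at each step. So $J$ can
  be coloured from $A$, and keeping the colours in $B$ as they are gives a
  $k$-edge-colouring of $G$, a contradiction.

  If $b=0$, then $a(u)=s(u)+j(u)\geq2j(u)$ for all $u\in F$ by
  \eqref{eq:slack}, so this case cannot occur.
\end{proof}

The next lemma shows that there are few tight vertices.

\begin{lemma}\label{lem:four}
  Under $\phi$, each colour of $B$ is missing at no more than four vertices
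  of $T$.
\end{lemma}

\begin{proof}
  Let $P=\{u\in F\st a(u)\leq2j(u)+1\}$, so that $T\subset P$. By
  \eqref{eq:sumj} we have $\sum_{u\in P}a(u)\leq3\sizeof{A}$. Hence there
  is a colour $\alpha\in A$ such that the set $P_\alpha$ of vertices of $P$
  missing $\alpha$ has size at most three.

  Let $\gamma\in B$, and let $u\in T$ miss $\gamma$ but not $\alpha$. We
  claim that the other end $z$ of the $(\alpha,\gamma)$-path from $u$ lies
  in $P_\alpha\cup\{x\}$. Suppose not. As $x$ misses $\alpha$, it is not an
  interior vertex of the path, so swapping the path gives an admissible
  colouring. The swap increases $a(u)$ by one. If $z\in F$, then either
  $a(z)$ increases, or $z$ missed $\alpha$. In the second case
  $z\notin P$, so $z$ is still not tight after the swap. Thus no shortfall
  increases and no vertex becomes tight, while $u$ either has smaller
  shortfall or ceases to be tight. This contradicts the choice of $\phi$.

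  Map each vertex of $T$ that misses $\gamma$ to itself if it also misses
  $\alpha$, and to the other end of its $(\alpha,\gamma)$-path otherwise.
  This is an injection into $P_\alpha\cup\{x\}$, which has at most four
  elements.
\end{proof}

By \eqref{eq:slack}, a vertex $u\in T$ misses at least
$s(u)-j(u)\geq\eps\mu(u)$ colours of $B$. Lemma~\ref{lem:four} therefore
gives
\begin{equation}\label{eq:tight}
  \sum_{u\in T}\mu(u)\leq4q
  \qquad\text{and}\qquad
  \sum_{u\in T}a(u)\leq8q.
\end{equation}
Call a colour \emph{safe} if it belongs to $A$ and is missing at no vertex
of $T$ under $\phi$. Let $S$ be the set of safe colours. By
\eqref{eq:tight},
\begin{equation}\label{eq:safe}
  \sizeof{S}\geq k-b-8q\geq k-9q.
\end{equation}
No edge at $x$ has a safe colour in any admissible colouring.

For the rest of the section, fix $w\in F$ with positive shortfall under
$\phi$. Since $w\in T$, it misses some colour $\gamma\in B$, which we also
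fix. We will show that $w$ satisfies the conclusion of
Theorem~\ref{thm:adjacency}.

Say that an admissible colouring $\psi$ \emph{resembles} $\phi$ if each
vertex of $T$ misses the same colours under $\psi$ as under $\phi$, and no
vertex of $F\setminus T$ is tight under $\psi$. Such a colouring also
minimizes the total shortfall. The following lemma is a version of the
known restriction on Kierstead paths with four vertices (see
Zhang~\cite{zhang} and \cite[Chapter~3]{SSTF}), applied to the colours in
$S\cup\{\gamma\}$. We give the short proof in full.

\begin{lemma}\label{lem:path}
  Let $\psi$ resemble $\phi$, and let $wy$ be an edge with a safe colour
  under $\psi$. Then, under $\psi$:
  \begin{enumerate}[(i)]
  \item $y$ misses no safe colour, and
  \item if $yz$ is an edge with a safe colour and $z\neq w$, then $z$
    misses at most one safe colour.
  \end{enumerate}
\end{lemma}

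\begin{proof}
  Let $\mathcal{C}$ be the set of colourings that can be reached from
  $\psi$ by repeatedly swapping $(\gamma,\alpha)$-paths that avoid $x$,
  where $\alpha$ ranges over $S$. All of these colourings are admissible.
  At each vertex, the swaps preserve the number of missing colours in
  $S\cup\{\gamma\}$ and do not affect any other colour. So, compared with
  $\psi$, each value $a(u)$ falls by at most one. It cannot fall at all if
  $u\in T$, since then $u$ misses no safe colour under $\psi$. It follows
  that no shortfall increases. By minimality the shortfall of $w$ cannot
  decrease, so in every member of $\mathcal{C}$ the vertex $w$ misses
  $\gamma$ and no safe colour. Consequently,
  \begin{equation}\label{eq:link}
    \text{in every member of $\mathcal{C}$, the $(\gamma,\alpha)$-path from
      $w$ ends at $x$ for all $\alpha\in S$.}
  \end{equation}
  Indeed, $x$ misses $\alpha$, so otherwise this path would avoid $x$, and
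  swapping it would make $w$ miss $\alpha$.

  By \eqref{eq:link}, a $(\gamma,\alpha)$-path from a vertex
  $v\notin\{w,x\}$ avoids both $w$ and $x$, and we may swap it without
  leaving $\mathcal{C}$. In particular, if such a vertex $v$ misses a safe
  colour $\alpha$, then we can make it miss $\gamma$ while changing only
  edges coloured $\gamma$ or $\alpha$.

  Let $\beta$ be the colour of $wy$. As $\beta$ is safe, $y\neq x$. If $y$
  misses a safe colour, then that colour is not $\beta$, and we can make
  $y$ miss $\gamma$ without recolouring $wy$. Now the $(\gamma,\beta)$-path
  from $w$ ends at $y$, contrary to \eqref{eq:link}. This proves (i).

  For (ii), let $\eta$ be the colour of $yz$. Then $\eta\neq\beta$ and
  $z\neq x$. Suppose that $z$ misses two safe colours. We first arrange
  that $z$ misses $\beta$ and one further safe colour, keeping the colours
  of $wy$ and $yz$. If $z$ does not already miss $\beta$, use one of its
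  two missing safe colours to make it miss $\gamma$, and then swap the
  $(\gamma,\beta)$-path from $z$. This path avoids $w$, so it does not
  contain $wy$.

  Next use the further safe colour to make $z$ miss $\gamma$ as well as
  $\beta$. Swap the $(\gamma,\eta)$-path from $z$, whose first edge is
  $zy$. Now $wy$ has colour $\beta$, the edge $yz$ has colour $\gamma$, and
  $z$ misses $\beta$. So the $(\gamma,\beta)$-path from $w$ ends at $z$,
  again contrary to \eqref{eq:link}.
\end{proof}

Every vertex outside $K$ misses at least two colours, but these need not be
safe. We now show that for nearly every such vertex they can be exchanged
for safe ones.

\begin{lemma}\label{lem:convert}
  There are sets $S'\subset S$ and $X\subset V(G)$, with
  \[ \sizeof{S'}\geq k-11q,\qquad T\subset X,\qquad
     \sum_{v\in X}\mu(v)\leq38q, \]
  that have the following property. For each $v\notin K\cup X\cup\{x\}$,
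  there is a colouring $\psi$ resembling $\phi$ under which $v$ misses two
  safe colours, and which agrees with $\phi$ on every edge whose colour
  under $\phi$ lies in $S'$.
\end{lemma}

\begin{proof}
  All paths and missing colours below refer to $\phi$. At each
  $u\in F\setminus T$, \emph{reserve} $2j(u)+1$ of the colours of $A$
  missing at $u$. By \eqref{eq:sumj} there are at most $3k$ reservations.
  Since $k>50q\geq50$, inequality \eqref{eq:safe} gives
  $5(\sizeof{S}-1)>3k$. Hence there are two distinct safe colours
  $\alpha_1,\alpha_2$, each reserved at no more than four vertices. Put
  $S'=S\setminus\{\alpha_1,\alpha_2\}$, so that
  $\sizeof{S'}\geq k-9q-2\geq k-11q$.

  For an unsafe colour $\nu$ and $i\in\{1,2\}$, define the \emph{guards} of
  $(\nu,i)$ as follows. Every vertex of $T$ missing $\nu$ is a guard. If
  $\nu\in B$, then $x$ and the vertices at which $\alpha_i$ is reserved are
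  also guards. By Lemma~\ref{lem:four} and \eqref{eq:tight}, the total
  number of guards, summed over all pairs $(\nu,i)$, is at most
  \[ 2(4b+8q+5b)\leq34q. \]

  Say that a colour $\nu$ missing at $v$ is \emph{blocked} at $v$ if $\nu$
  is unsafe and, for some $i$, the vertex $v$ is one end of a maximal
  $(\nu,\alpha_i)$-path whose other end is a guard of $(\nu,i)$. A guard of
  $(\nu,i)$ is an end of at most one such path. So there are at most $34q$
  pairs $(v,\nu)$ with $\nu$ blocked at $v$.

  Let $X$ consist of $T$ together with all vertices outside
  $K\cup T\cup\{x\}$ that miss at most one unblocked colour. By
  \eqref{eq:slack}, a vertex $v\notin K$ misses at least $\mu(v)+1$
  colours. Thus each $v\in X\setminus T$ has at least $\mu(v)$ blocked
  colours, and \eqref{eq:tight} gives
  $\sum_{v\in X}\mu(v)\leq4q+34q=38q$.

  Now let $v\notin K\cup X\cup\{x\}$, so that $v$ misses at least two
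  unblocked colours. If $v$ misses two safe colours, take $\psi=\phi$. If
  it misses exactly one, choose an unblocked unsafe colour $\nu$ missing at
  $v$ and an index $i$ with $\alpha_i$ not missing at $v$, and swap the
  $(\nu,\alpha_i)$-path from $v$. If it misses none, choose distinct
  unblocked colours $\nu_1,\nu_2$ missing at $v$, and swap both the
  $(\nu_1,\alpha_1)$-path and the $(\nu_2,\alpha_2)$-path from $v$. These
  two swaps involve disjoint pairs of colours, so they do not interact. In
  each case we obtain a colouring $\psi$ under which $v$ misses two safe
  colours, and no edge with a colour in $S'$ has been changed.

  It remains to check that $\psi$ resembles $\phi$. Consider a swapped
  $(\nu,\alpha_i)$-path; its end other than $v$ is not a guard of
  $(\nu,i)$. The vertex $x$ misses $\alpha_i$, so it could lie on the path
  only as an end and only if $\nu\in B$, when it is a guard. Hence the path
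  avoids $x$, and $\psi$ is admissible. A vertex of $T$ does not miss
  $\alpha_i$, so it could be an end only by missing $\nu$, when it is a
  guard. Hence the vertices of $T$ keep their missing colours. Finally, let
  $u\in F\setminus T$. A swap with $\nu\in A$ does not change $a(u)$. A
  swap with $\nu\in B$ lowers $a(u)$ only if $u$ is an end of the path that
  misses $\alpha_i$, and then $\alpha_i$ is not reserved at $u$. Therefore
  $a(u)\geq2j(u)+1$ under $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjacency}]
  Take $S'$ and $X$ from Lemma~\ref{lem:convert}. Every vertex of $G$ has
  at most $\sum_{v\in X}\mu(v)\leq38q$ edges to $X$.

  Let $wy$ be an edge whose colour under $\phi$ lies in $S'$, and suppose
  that $y\notin X$. We claim that $y\in K$ and $d(y,K)\geq k-r$. Note that
  $y\neq x$. If $y\notin K$, then Lemma~\ref{lem:convert} gives a colouring
  resembling $\phi$ in which $wy$ keeps its colour and $y$ misses a safe
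  colour. This contradicts Lemma~\ref{lem:path}(i), so $y\in K$.

  By Lemma~\ref{lem:path}(i) applied to $\phi$, every colour of $S'$
  appears at $y$. Let $yz$ be an edge with a colour in $S'$, so that
  $z\neq x$. Suppose that $z\notin K\cup X$. Then $z\neq w$, as
  $w\in T\subset X$. Lemma~\ref{lem:convert} gives a colouring resembling
  $\phi$ in which $wy$ and $yz$ keep their colours and $z$ misses two safe
  colours, contradicting Lemma~\ref{lem:path}(ii). Hence $z\in K\cup X$,
  and
  \[ d(y,K)\geq\sizeof{S'}-38q\geq k-49q\geq k-r, \]
  as claimed.

  Since $w$ misses no safe colour under $\phi$, it is incident with
  $\sizeof{S'}$ edges whose colours lie in $S'$. At most $38q$ of them go
  to $X$. By the claim, the others, at least $k-r$ in number, go to
  vertices $y\in K$ with $d(y,K)\geq k-r$.
\end{proof}

\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

Let $G$ be $k$-critical, let $0<\eps\leq1$, and let $K=K(G)$. Define
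\[ W=\{y\in K\st d(y,K)\geq3k/5\}
   \qquad\text{and}\qquad
   Y=\{w\notin K\st d(w,W)\geq3k/5\}. \]
Each vertex of $W$ has at most $2k/5$ edges leaving $K$. Counting the edges
between $W$ and $Y$, we get
\begin{equation}\label{eq:Y}
  \sizeof{Y}\leq\tfrac23\sizeof{W}.
\end{equation}
We will use Theorem~\ref{thm:adjacency} in the following form.

\begin{lemma}\label{lem:dichotomy}
  If a vertex $x$ satisfies $d(x,K\cup Y)\leq\eps k/125$, then all
  neighbours of $x$ lie in $K\cup Y$.
\end{lemma}

\begin{proof}
  Otherwise, apply Theorem~\ref{thm:adjacency} with
  $F=N(x)\setminus(K\cup Y)$. Here $b=d(x,K\cup Y)$, so $r\leq2k/5$. The
  resulting vertex $w\in F$ has at least $3k/5$ edges to $W$. Thus
  $w\in Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
  Theorem~\ref{thm:ore} shows that $K\neq\emptyset$. Let $D$ be the average
  degree of $G[K]$, and suppose that $D\leq\eps k/125$. Since $D<3k/5$, the
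  set $K\setminus W$ is nonempty. Each vertex of $Y$ has at most $2k/5$
  edges to $K\setminus W$, so by \eqref{eq:Y},
  \begin{align*}
    \sum_{v\in K\setminus W}d(v,K\cup Y)
      &\leq D\sizeof{K}-\frac{3k}{5}\sizeof{W}+\frac{2k}{5}\sizeof{Y}\\
      &\leq D\sizeof{K}-\frac{k}{3}\sizeof{W}
       \leq D\sizeof{K\setminus W}.
  \end{align*}
  Hence some $x\in K$ has $d(x,K\cup Y)\leq D$. By
  Lemma~\ref{lem:dichotomy}, $d(x)\leq D<k/3$. On the other hand, $x\in K$
  gives $3d(x)\geq d(x)+(1+\eps)\mu(x)>k$, a contradiction.
\end{proof}

The colouring theorem now follows by passing to a critical subgraph.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $k=\Delta(G)+t$. If $\chi'(G)>k$, then $G$ has a $k$-critical
  subgraph $J$. Degrees and multiplicities in $J$ are at most those in $G$,
  so $K(J)\subset K(G)$, and $J[K(J)]$ is a subgraph of the $(t,\eps)$-core
  $H$. Theorem~\ref{thm:critical} then gives $\mad(H)>\eps k/125$, contrary
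  to the hypothesis.
\end{proof}

For Corollary~\ref{cor:many} we also need Vizing's Adjacency
Lemma~\cite{vizing65}: if $xu$ is an edge of a $\Delta$-critical simple
graph, then $u$ has at least $\Delta-d(x)+1$ neighbours of degree $\Delta$.

\begin{proof}[Proof of Corollary~\ref{cor:many}]
  Take $k=\Delta$ and $\eps=1$, so that $K$ is the set of vertices of
  degree at least $\Delta-1$. Put $U=K\cup Y$. By \eqref{eq:Y} we have
  $\sizeof{U}\leq\frac53\sizeof{K}$.

  Let $L$ be the set of vertices $x$ with $d(x,U)\leq\Delta/125$. The
  degrees of the vertices in $U$ sum to at most $\Delta\sizeof{U}$, so at
  most $125\sizeof{U}$ vertices lie outside $L$. By
  Lemma~\ref{lem:dichotomy}, each $x\in L$ has all of its neighbours in
  $U$, and in particular $d(x)<\Delta$.

  Let each $x\in L$ send weight $1/d(x)$ to each of its neighbours. Suppose
  that $u\in U$ has a neighbour in $L$, and let $x$ be such a neighbour of
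  least degree. By the Adjacency Lemma, $u$ has at most $d(x)-1$ neighbours
  in $L$, so it receives total weight less than $1$. Thus
  $\sizeof{L}\leq\sizeof{U}$, and
  $n\leq126\sizeof{U}\leq210\sizeof{K}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Both examples come from a complete graph of constant multiplicity by
removing edges along a long cycle.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
  Let $h\geq\max\{p,4\}$ be even, and let $n=(p+1)h+1$, which is odd. Start
  with the complete graph on $n$ vertices, with every edge of multiplicity
  $2p$. Choose a cycle through $ph-1$ of the vertices, and delete $p+1$
  copies of each of its edges. Call the resulting graph $G$.

  The $h+2$ vertices off the cycle have degree $\Delta=2p(p+1)h$. A vertex
  $v$ on the cycle has $d(v)=\Delta-2(p+1)$ and $\mu(v)=2p$, so
  $d(v)+(1+\eps)\mu(v)=\Delta$. Hence the $(0,\eps)$-core $H$ is induced by
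  the vertices off the cycle. As $h\geq p$,
  \[ \mad(H)=2p(h+1)\leq2(p+1)h=\eps\Delta. \]
  However,
  \[ \sizeof{E(G)}=\frac{n\Delta}{2}-(ph-1)(p+1)
     =\frac{(n-1)\Delta}{2}+p+1, \]
  so $G$ is overfull and $\chi'(G)>\Delta$. Letting $h$ grow makes $\Delta$
  arbitrarily large.
\end{proof}

For the second part we recall the definition of the fan number
from~\cite{SS}. For an ordered pair $(x,y)$ of adjacent vertices of a graph
$J$, the \emph{fan-degree} is the least integer $\ell\geq0$ for which at
least one of the following holds:
\begin{enumerate}[(a)]
\item $d_J(x)+d_J(y)-\mu_J(x,y)\leq\ell$;
\item $\sum_{z\in Z}(d_J(z)+\mu_J(x,z)-\ell)\leq1$ for every
  $Z\subset N_J(x)$ with $y\in Z$ and $\sizeof{Z}\geq2$.
\end{enumerate}
Then $\Fan(G)$ is the least integer $\ell\geq\Delta(G)$ such that every
subgraph of $G$ with an edge has a pair of fan-degree at most $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
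  Start with the complete graph on $376$ vertices, with every edge of
  multiplicity $m$. Choose a cycle through all but four of the vertices,
  and delete all $m$ copies of each of its edges. In the resulting graph
  $G$, the four vertices off the cycle have degree $\Delta=375m$, and the
  others have degree $\Delta-2m$. The $(0,1)$-core is induced by these four
  vertices and has maximum average degree $3m=\Delta/125$. So
  Theorem~\ref{thm:main} applies, and $\chi'(G)=\Delta$.

  Let $\tau=\lfloor(m-1)/2\rfloor$ and $\ell=\Delta+\tau$, and let $x,y$ be
  adjacent in $G$. Condition (a) fails for $J=G$, since
  $d(x)+d(y)-m\geq2\Delta-5m>\ell$. Let $Z$ consist of $y$ and three
  neighbours of $x$ of degree $\Delta$, where $y$ is taken as one of the
  three if $d(y)=\Delta$. Then
  \[ \sum_{z\in Z}\bigl(d(z)+\mu(x,z)-\ell\bigr)
     \geq3(m-\tau)-(m+\tau)=2m-4\tau\geq2, \]
  so (b) fails as well. Both conditions then also fail for every smaller
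  value of $\ell$. Therefore $\Fan(G)\geq\Delta+\tau+1\geq\Delta+m/2$.
\end{proof}

\end{document}
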